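\documentclass[a4paper,12pt,DIV12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\mlt}{Mlt}
\DeclareMathOperator{\lmlt}{LMlt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{The simple Bol loops of exact factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
G.~P.~Nagy attached a Bol loop to each exact factorization of a group and proved
that it is simple for certain almost simple groups. We give a necessary and
sufficient condition for simplicity, valid for all groups. It leads to simple
proper Bol loops of every sufficiently divisible order with a prescribed set of
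at least two prime divisors. We also prove that $1053$ is the least order of a
nonsolvable Bol loop of odd order.
\end{abstract}

\section{Preliminaries}

Let $Q$ be a loop with translations $L_x(y)=xy$ and $R_x(y)=yx$. We write
$\lmlt(Q)$ for the group generated by the $L_x$, and $\mlt(Q)$ for the group
generated by all translations. A \emph{congruence} is an $\mlt(Q)$-invariant
equivalence relation on $Q$. Taking the class of $1$ gives a bijection between
congruences and normal subloops, and $Q\neq 1$ is \emph{simple} if $1$ and $Q$
are its only normal subloops. By a \emph{Bol loop} we mean a loop satisfying
$x(y(xz))=(x(yx))z$; it is \emph{proper} if it is not Moufang. In a Bol loop,
every power of a left translation is a left translation. These facts can be
found in \cite{Pflugfelder}.

An \emph{exact factorization triple} $\mathcal T=(X,A,B)$ consists of a group
$X$ and subgroups $A,B$ with $X=AB$ and $A\cap B=1$. It is \emph{faithful} if
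$A$ and $B$ are core-free. G.~P.~Nagy \cite{Nagy} constructed a Bol loop
$Q_{\mathcal T}$ from such a triple, and so found the first finite simple proper
Bol loops; for the subsequent development see \cite{NagyRem,NagyExp2}. His main
result \cite[Theorem 3.6]{Nagy} states that $Q_{\mathcal T}$ is simple and
proper if $\mathcal T$ is faithful, $X$ is almost simple with socle $T$, and
$X=TA=TB$. He also gave simple examples of orders $24$ and $1053$ with $X$
solvable. The theorem does not cover them, and the simplicity of the second
was checked by computer. That example answered the question of
T.~Foguel, M.~K.~Kinyon and J.~D.~Phillips \cite{FKP} whether all Bol loops of
odd order are solvable.

Our main result, Theorem \ref{th:main}, decides the simplicity of
$Q_{\mathcal T}$ for every triple, finite or infinite. For $A,B\neq1$, the loop
is simple if and only if $Z(X)=1$ and no normal subgroup $F\neq 1,X$ of $X$
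satisfies $F=(F\cap A)(F\cap B)$. If just the second condition holds, then
$Q_{\mathcal T}/Z(X)$ is simple. In Theorem \ref{th:1053} we show that Nagy's
order $1053$ is optimal among all Bol loops of odd order. In Theorem
\ref{th:orders} we obtain simple proper Bol loops of prescribed order. For odd
orders $p^aq^b$, our bounds on $a$ and $b$ are best possible up to an absolute
constant factor.

\section{The loop of an exact factorization}

Let $\mathcal T=(X,A,B)$ be an exact factorization triple, not necessarily
faithful. We have $X=BA$, and $bA\cap Ba=\{ba\}$ for $a\in A$, $b\in B$. Hence
every left coset of $A$ meets every right coset of $B$ in exactly one element.
The group $G=X\times X$ therefore acts transitively on $X$ by the rule
\[ \{(g,h)*x\}=gxA\cap Bxh^{-1}. \]
The stabilizer of $1$ is $H=A\times B$, and the action is faithful if
$\mathcal T$ is faithful. Put $s_x=(x,x^{-1})$. Nagy's loop $Q=Q_{\mathcal T}$
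is the set $X$ with the operation $x\circ y=s_x*y$, that is,
\begin{equation} \label{eq:prod}
\{x\circ y\}=xyA\cap Byx.
\end{equation}
It is a Bol loop by \cite[Proposition 3.2]{Nagy}; faithfulness is not used in
the proof of this fact. If $A=1$ or $B=1$, then $Q$ is the group $X$ or its
opposite.

Let $\hat G=\langle s_x\mid x\in X\rangle$, and let $\sigma$ be the automorphism
$(g,h)\mapsto(h,g)$ of $G$. Then $s_x^\sigma=s_x^{-1}$, and $\hat G$ induces
$\lmlt(Q)$ on $Q$. From $s_xs_ys_{xy}^{-1}=(1,x^{-1}y^{-1}xy)$ and
$\hat G^\sigma=\hat G$ we get
\begin{equation} \label{eq:derived}
X'\times X'\leq\hat G.
\end{equation}

\begin{lemma} \label{lm:permute}
The group $G$ permutes the congruences of $Q$.
\end{lemma}
\proof Let $\gamma=(g,h)\in G$, and put $\alpha(x)=gxh^{-1}$,
$\beta(x)=\gamma^\sigma*x$ and $\delta(x)=\gamma*x$. The equation
$s_{gxh^{-1}}\gamma^\sigma=\gamma s_x$ gives
$\alpha(x)\circ\beta(y)=\delta(x\circ y)$. Thus
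$\delta L_x\beta^{-1}=L_{\alpha(x)}$ and $\delta R_y\alpha^{-1}=R_{\beta(y)}$,
whence
\[ \delta L_x\delta^{-1}=L_{\alpha(x)}L_{\alpha(1)}^{-1}, \hskip 5mm
\delta R_y\delta^{-1}=R_{\beta(y)}R_{\beta(1)}^{-1}. \]
So the permutation group induced by $G$ normalizes $\mlt(Q)$. \qed

As usual in the theory of products of groups, a subgroup $F$ of $X$ is called
\emph{factorized} if $F=(F\cap A)(F\cap B)$. This means that $ab\in F$, with
$a\in A$ and $b\in B$, implies $a\in F$. For normal $F$, it is equivalent to
\begin{equation} \label{eq:fact}
FA\cap FB=F.
\end{equation}
A subgroup which contains, or is contained in, one of $A,B$ is factorized.

\begin{lemma} \label{lm:obvious}
\begin{enumerate}[(i)]
\item Let $F\lhd X$ be factorized. Then $\mathcal T/F=(X/F,AF/F,BF/F)$ is an
exact factorization triple, $F$ is a normal subloop of $Q$, and
$Q/F\cong Q_{\mathcal T/F}$.
\item Every subgroup $Z$ of $Z(X)$ is a normal subloop of $Q$. Its congruence
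classes are the cosets of $Z$ in $X$, and $\circ$ agrees with the group
operation on $Z$.
\end{enumerate}
\end{lemma}
\proof The factorization in (i) is exact by \eqref{eq:fact}, and $X\to X/F$ is a
loop homomorphism by \eqref{eq:prod}. For $z\in Z(X)$, formula \eqref{eq:prod}
gives $(xz)\circ y=x\circ(yz)=(x\circ y)z$. This implies (ii). \qed

\section{Normal subloops and the criterion for simplicity}

We now go in the opposite direction and attach a factorized normal subgroup to
an arbitrary congruence $\theta$ of $Q=Q_{\mathcal T}$. Put
\[ M=\{\gamma\in G\mid (\gamma*x)\mathrel\theta x \mbox{ for all } x\in X\},
\hskip 4mm N=M\cap M^\sigma, \hskip 4mm F=\{f\in X\mid (f,1)\in N\}. \]
The use of $M\cap M^\sigma$ is taken from \cite[Lemma 2.2]{Nagy}. Since
$\hat G=\hat G^\sigma$ preserves $\theta$, it normalizes $M$ and $N$. As
$N=N^\sigma$, we have
\begin{equation} \label{eq:axes}
N\cap(X\times1)=F\times1, \hskip 5mm N\cap(1\times X)=1\times F.
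\end{equation}
If $x\mathrel\theta y$, then $s_x$ and $s_y$ induce the same permutation of the
$\theta$-classes. So $M$ contains both $s_x^{-1}s_y$ and its $\sigma$-image
$s_xs_y^{-1}$. Therefore
\begin{equation} \label{eq:inN}
x\mathrel\theta y \ \Longrightarrow\ s_x^{-1}s_y\in N.
\end{equation}

\begin{proposition} \label{pr:factorized}
For every congruence $\theta$, the set $F$ is a factorized normal subgroup
of $X$.
\end{proposition}
\proof Conjugating $(f,1)$ by $s_x$ shows that $F\lhd X$. Let $\theta_0$ be the
intersection of all $G$-images of $\theta$. It is a $G$-invariant congruence by
Lemma \ref{lm:permute}. The kernel $M_0$ of the action of $G$ on the
$\theta_0$-classes is the intersection of all $G$-conjugates of $M$. Since
$F\times F$ is normal in $G$ and contained in $M$, it is contained in $M_0$.

Assume that $ab\in F$ with $a\in A$, $b\in B$. Then $s_a=(a,a^{-1})$ is
congruent modulo $F\times F$ to $(a,b)$, which fixes $1$. Hence $a=s_a*1$ lies
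in the $\theta_0$-class of $1$. Because $\theta_0$ is a congruence, this gives
$s_a\in M_0$, that is,
\[ (a,1)M_0=(1,a)M_0. \]
The left-hand side commutes with the image of $1\times X$, and the right-hand
side commutes with the image of $X\times 1$. So this element is central in the
transitive permutation group $G/M_0$. It fixes the class of $1$, since
$(a,1)\in H$, and is therefore trivial. Thus $(a,1)$ and $(1,a)$ lie in $M$,
which means that $a\in F$. \qed

\begin{definition}
The exact factorization triple $(X,A,B)$ is \emph{irreducible} if $A,B\neq1$ and
the only factorized normal subgroups of $X$ are $1$ and $X$.
\end{definition}

\begin{lemma} \label{lm:irred}
An irreducible triple is faithful and satisfies $X=X'A=X'B$.
\end{lemma}
\proof The cores of $A$ and $B$ are factorized normal subgroups different from
$X$. The groups $X'A$ and $X'B$ are factorized normal subgroups different from
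$1$. \qed

\begin{theorem} \label{th:main}
Let $\mathcal T=(X,A,B)$ be an exact factorization triple with $A,B\neq1$.
\begin{enumerate}[(i)]
\item If $\mathcal T$ is irreducible, then the normal subloops of
$Q_{\mathcal T}$ other than $Q_{\mathcal T}$ are precisely the subgroups of
$Z(X)$, and $Q_{\mathcal T}/Z(X)$ is a simple proper Bol loop.
\item The loop $Q_{\mathcal T}$ is simple if and only if $\mathcal T$ is
irreducible and $Z(X)=1$. In this case it is a proper Bol loop.
\end{enumerate}
\end{theorem}
\proof (i) Let $K\neq Q$ be a normal subloop, $\theta$ its congruence, and
$M,N,F$ as above. The group $M$ is intransitive, so $F\neq X$. Proposition
\ref{pr:factorized} gives $F=1$. By \eqref{eq:derived} and \eqref{eq:axes},
\[ [N,X'\times1]\leq N\cap(X\times1)=1, \hskip 5mm
[N,1\times X']\leq N\cap(1\times X)=1. \]
By Lemma \ref{lm:irred}, $G$ acts faithfully and $X'\times X'$ is transitive.
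Since $N$ centralizes this transitive group, $N\cap H=1$.

Take $k\in K$ and $x\in X$, and put $y=x\circ k$. Then $y\mathrel\theta x$, so
$s_y^{-1}s_xs_k\in N$ by \eqref{eq:inN}. This element fixes $1$, hence
$s_xs_k=s_y$. The first coordinates of this equation give $xk=y$, and the second
give $kx=y$. Thus $K\subseteq Z(X)$, and $K$ is a subgroup because the two
operations agree on $Z(X)$. The converse is Lemma \ref{lm:obvious}(ii).

Put $Z=Z(X)$. Neither $A$ nor $B$ is normal in $X$, so $AZ\neq X\neq BZ$. In
particular $Z\neq X$, and $Q/Z$ is simple. The groups $X'\times1$ and
$1\times X'$ induce normal subgroups of $\lmlt(Q/Z)$ whose product is
transitive. Both are intransitive on $Q/Z$, because their orbits of $1$ in $Q$
lie in $B$ and in $A$, respectively. Hence $\lmlt(Q/Z)$ is not a simple group.
The left multiplication group of a simple Moufang loop is simple
\cite[Lemma 2.4]{Nagy}, so $Q/Z$ is not Moufang.

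(ii) If $Q$ is simple, then $\mathcal T$ is irreducible by Lemma
\ref{lm:obvious}(i). Everything else follows from (i). \qed

The theorem also determines the composition factors of every finite loop
$Q_{\mathcal T}$. Choose a chain $1=X_0\lhd X_1\lhd\cdots\lhd X_r=X$ of distinct
factorized subgroups which cannot be refined. By Lemma \ref{lm:obvious}(i), it
is a subnormal series of $Q_{\mathcal T}$, whose factors are the loops of the
triples induced on the groups $X_i/X_{i-1}$. These triples have no factorized
normal subgroups except the two obvious ones. So each factor is either a simple
group or, by Theorem \ref{th:main}(i), a central extension of a simple proper
Bol loop.

\begin{corollary} \label{co:almost}
Let $X$ be almost simple with socle $T$, and let $\mathcal T=(X,A,B)$ be
faithful. Then $Q_{\mathcal T}$ is simple if and only if $FA\cap FB\neq F$ for
every $F\lhd X$ with $T\leq F\neq X$. If $X/T$ is nilpotent, this is equivalent
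to $X=TA=TB$.
\end{corollary}
\proof We have $Z(X)=1$, and every nontrivial normal subgroup contains $T$. So
the first claim follows from Theorem \ref{th:main} and \eqref{eq:fact}. The
condition clearly holds if $X=TA=TB$. Conversely, simplicity implies
$X=X'A=X'B$ by Lemma \ref{lm:irred}, and the commutator subgroup of a nilpotent
group has no proper supplement. \qed

The first claim contains Nagy's theorem. If $X$ is finite and $A,B$ are both
nonsolvable, then $|X/T|\leq4$ by the classification of C.~H.~Li, L.~Wang and
B.~Xia \cite[Theorem 1.2 and Table 1.1]{LWX}. So Nagy's hypothesis is necessary
in that case. We do not decide whether it is necessary for all finite almost
simple groups. Example I below shows that it is not necessary for infinite ones.

A permutation group is \emph{quasiprimitive} if all its nontrivial normal
subgroups are transitive. As far as we recall, a sufficient condition of the
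following kind, with further maximality assumptions, appears in later work of
Nagy.

\begin{corollary} \label{co:quasi}
Let $X$ be a quasiprimitive permutation group with point stabilizer $B\neq1$ and
a regular subgroup $A$. Then $Q_{(X,A,B)}$ is simple if and only if the normal
closure of $A$ is $X$.
\end{corollary}
\proof A nontrivial center would be transitive and would force $B=1$. If
$1\neq F\lhd X$, then $FB=X$, so by \eqref{eq:fact} $F$ is factorized if and
only if $A\leq F$. Now apply Theorem \ref{th:main}. \qed

\section{Lower bounds for simple Bol loops of odd order}

In this section, $Q$ is an arbitrary nonassociative simple Bol loop of odd order
$n$. We change notation: $G=\lmlt(Q)$, $H$ is the stabilizer of $1$, and $S$ is
the set of left translations. Since $Q$ has no nontrivial Abelian quotient,
$G'H=G$ by \cite[Lemma 2.1]{Nagy}. In particular, $G$ is not nilpotent.

We begin with some known facts, which go back to M.~Aschbacher \cite{Aschb} and
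G.~Glauberman \cite{Glaub1,GlaubZ}; see also \cite{FKP}. The products
$L_{x_1}\cdots L_{x_k}$ with $L_{x_k}\cdots L_{x_1}=1$ form a normal subgroup
$R$ of $G$, and $RS=S$ by the Bol identity. Thus $rL_x=L_{r(x)}$ for $r\in R$,
so $R$ commutes with the right translations and its orbits form a congruence. If
$R$ were transitive, then $S=R$ and $Q$ would be a group. Hence $R=1$, and $G$
has an involutory automorphism $\sigma$ inverting all elements of $S$.

Each $s\in S$ has odd order, because $\langle s\rangle\subseteq S$ is
semiregular. By the Bol identity, all elements $g(g^\sigma)^{-1}$ lie in $S$.
They include the squares of the elements of $S$, so they generate $G$. The
$Z^*$-theorem \cite{GlaubZ} says that an involution of a finite group, all of
whose commutators have odd order, is central modulo the largest normal subgroup
of odd order. Applied to $G\langle\sigma\rangle$, it shows that $|G|$ is odd. So
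$G$ is solvable by the Odd Order Theorem. An element inverted by $\sigma$ has
the form $t^2=t(t^\sigma)^{-1}$, where $t$ is one of its powers. Hence $S$ is
the set of all inverted elements of $G$.

For a $\sigma$-invariant section $V$ of $G$, let $w(V)=|V:C_V(\sigma)|$ be the
number of its inverted elements. By coprime action, $w$ is multiplicative along
$\sigma$-invariant normal series. By a \emph{chief factor} we mean a chief
factor of $G\langle\sigma\rangle$ below $G$. Thus $n$ is the product of the
numbers $w(V)$ over a chief series. A chief factor with $w(V)=1$ is centralized
by all conjugates of $\sigma$, hence by $G$. Note also that $\sigma$ inverts
$G/G'$.

\begin{lemma} \label{lm:quot}
Let $N$ be a $\sigma$-invariant normal subgroup of $G$ and $D=G/N$. Let $\ell$
be the number of prime factors of $w(D)$, counted with multiplicity.
\begin{enumerate}[(i)]
\item $|G:NH|$ divides $w(D)$. If they are equal, then $N=1$ or $N$ is
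transitive.
\item $|D|$ and $w(D)$ have the same prime divisors, and for each such prime $q$
there is an inverted element of order $q$ in $D$.
\item $D$ is generated by at most $\ell$ inverted elements.
\end{enumerate}
\end{lemma}
\proof (i) The nonempty fibres of $S\to D$ are the sets $t(S\cap N)t$ with
$t\in S$, and they have size $w(N)=n/w(D)$. The set $S\cap NH$ is a union of
fibres and has size $n/|G:NH|$. This gives the divisibility. In the case of
equality, the fibres and the $N$-orbits have the same size. Then $x,y$ lie in
one orbit if and only if $L_xN=L_yN$. So the right translations permute the
$N$-orbits, which therefore form a congruence.

(ii) For any set $\pi$ of primes, $D$ has a $\sigma$-invariant Hall
$\pi$-subgroup $D_1$, and $w(D_1)\geq|D|_\pi/|C_D(\sigma)|_\pi=w(D)_\pi$. If
$\pi$ is the set of prime divisors of $w(D)$, then $D_1$ contains all inverted
elements, so $D_1=D$. The second claim follows with $\pi=\{q\}$.

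(iii) If $D_1\leq D_2$ are $\sigma$-invariant subgroups, then $w(D_1)$ divides
$w(D_2)$. To see this, intersect $D_1$ with a $\sigma$-invariant normal series
of $D_2$ with elementary Abelian factors. Hence, when we adjoin a new inverted
element to a $\sigma$-invariant subgroup, $w$ is multiplied by an integer
greater than $1$. \qed

\begin{proposition} \label{pr:chief}
For each prime $q\mid n$ there is a chief factor $V$ of characteristic $p\neq q$
such that $q$ divides the order of $D=G/C_G(V)$. Write $w(V)=p^d$ and define
$\ell$ as above. Then
\begin{enumerate}[(i)]
\item $w(D)w(V)$ divides $n$;
\item $p^k\equiv\pm1\pmod q$ for some $k$ with $1\leq k\leq d$;
\item $\dim V\leq d(\ell+1)$.
\end{enumerate}
\end{proposition}
\proof Suppose that there is no such $V$. The subgroup $P$ generated by the
$q$-elements of $G$ then centralizes all chief factors of characteristic
$p\neq q$, so it has a normal $p$-complement for every $p\neq q$. Hence $P$ is a
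normal Sylow $q$-subgroup. Both $|G:PH|$ and $w(G/P)$ equal the $q'$-part of
$n$, so $P$ is transitive by Lemma \ref{lm:quot}(i). Then $n$ is a power of $q$,
and $G$ is a $q$-group by Lemma \ref{lm:quot}(ii), a contradiction.

Claim (i) follows from the multiplicativity of $w$, as $V$ is a section of
$C_G(V)$. If $s\in D$ is inverted, then $\sigma s$ is conjugate to $\sigma$, so
$\dim[V,\sigma s]=\dim[V,\sigma]=d$. By Lemma \ref{lm:quot}(iii),
$V=[V,D\langle\sigma\rangle]$ is a sum of at most $\ell+1$ such spaces. This
proves (iii).

For (ii), let $s$ be inverted of order $q$. Then
$[V,s]\leq[V,\sigma]+[V,\sigma s]$ has dimension at most $2d$. The set of
nontrivial eigenvalues of $s$ is closed under $p$-th powers and under inversion.
So it has at least $2k$ elements, where $k\geq1$ is minimal with
$p^k\equiv\pm1\pmod q$. \qed

\begin{theorem} \label{th:1053}
Every Bol loop of odd order less than $1053$ is solvable.
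\end{theorem}
\proof A counterexample $Q$ of least order $n$ is simple and nonassociative. Let
$r$ be the largest prime divisor of $n$. Proposition \ref{pr:chief} gives a
prime $p<r$ with $p^kr\mid n$, where $k\geq1$ is minimal with
$p^k\equiv\pm1\pmod r$. Since $p^k$ is odd, $p^k\geq2r-1$; thus $k\geq2$ and
$r\leq23$. The solutions of $p^kr<1053$ are
$(r,p^k)=(5,9)$, $(7,27)$, $(7,125)$, $(13,25)$, $(13,27)$. Hence
\begin{equation} \label{eq:list}
n\in\{45,135,225,405,675,\ 189,567,945,\ 875,\ 325,975,\ 351\}.
\end{equation}

Let $M$ be a maximal subgroup of $G$ containing $H$, with core $M_G$. As
$G'H=G$, it is not normal. So $G/M_G=U\rtimes E$, where $U$ is elementary
Abelian of order $u=|G:M|$ and $E\neq1$ is irreducible on $U$. Here $u\mid n$. A
minimal normal subgroup of $E$ is a $t$-group for a prime $t$ which divides
$|GL(U)|$ but not $u$, and $t\mid n$ by Lemma \ref{lm:quot}(ii). By
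\eqref{eq:list}, the possibilities are
\[ (u,t,n)=(27,13,351), \hskip 5mm (u,t,n)=(81,5,405), \hskip 5mm
u\in\{7,13,25\} \mbox{ and } t=3. \]

In the first two cases, Proposition \ref{pr:chief} with $q=3$ gives a noncentral
chief factor of characteristic $r$. Since $r^2\nmid n$ and $\sigma$ inverts
$G/G'$, the group $G/G'$ is a nontrivial $3$-group. If $n=351$, the same
proposition with $q=13$ gives a noncentral chief factor $V$ with $27\mid w(V)$.
Together with $G/G'$ this forces $81\mid n$, which is false. If $n=405$, then
$E$ normalizes an irreducible subgroup of order $5$, so it lies in the group
$\Gamma L_1(81)$ of order $320$. Thus $G$ has the quotient $E\cong C_5$, again a
contradiction.

So $u\in\{7,13,25\}$ and $3\mid n$. Now $E\leq\Gamma L_1(u)$, whence $|E|=3$.
Let $q$ be the prime dividing $u$. By \eqref{eq:list}, $u$ is the full $q$-part
of $n$. The preimage $G_1$ of $U$ in $G$ contains $G'$, so it is
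$\sigma$-invariant. Put $N=M_G\cap M_G^\sigma$. Then $W=G_1/N$ is an elementary
Abelian $q$-group. The group $G\langle\sigma\rangle/G_1\cong S_3$ acts on it,
and its elements of order $3$ have no nontrivial fixed points. Every chief
factor within $W$ is therefore the two-dimensional $S_3$-module, with order
$q^2$ and $w=q$. Since $NH\leq M$, Lemma \ref{lm:quot}(i) gives $u\mid 3w(W)$,
so $W$ accounts for the whole $q$-part of $n$. By the Jordan--H\"older theorem,
every chief factor of characteristic $q$ with $w>1$ has order $q^2$ and $w=q$.

Take $V,D,d,\ell$ for this prime $q$ as in Proposition \ref{pr:chief}, and let
$q^i$ be the $q$-part of $w(D)$. Then $i\geq1$ by Lemma \ref{lm:quot}(ii), and
$q^{2i}$ divides $|D|$ by the previous paragraph. The factor $V$ is noncentral
and not of characteristic $q$, so $w(G/G_1)w(W)w(V)=3u\,w(V)$ divides $n$. In
view of \eqref{eq:list} and Proposition \ref{pr:chief}(ii), only
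\[ (u,w(V),n)=(7,3^3,567),\ (13,5^2,975),\ (25,3^2,675) \]
remain. In each case $w(D)$ divides $3u$, so $\ell\leq i+1$ and
$\dim V\leq d(i+2)$. Here $i=1$ in the first two cases and $i\leq2$ in the
third. Hence $D$ embeds in $GL_9(3)$, $GL_6(5)$ or $GL_{2i+4}(3)$, respectively.
In each case, the $q$-part of the order of this linear group is $q^i$. This
contradicts $q^{2i}\mid|D|$. \qed

\section{Further classes of simple proper Bol loops}

We now apply Theorem \ref{th:main} to triples which are not covered by
\cite[Theorem 3.6]{Nagy}.

\medskip\noindent\textbf{Example I:} Let $X=\Sym(\mathbb Z)$, let $A$ be the
group of translations and $B$ the stabilizer of $0$. The group $X$ is primitive
and almost simple, and its socle $T$ is the finitary alternating group. Every
normal subgroup other than $X$ consists of finitary permutations
\cite[Section 8.1]{DM}. Hence $Q_{(X,A,B)}$ is simple by Corollary
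\ref{co:quasi}. However, $TA$ is countable, so $TA\neq X$.

\medskip\noindent\textbf{Example II:} Let $p$ be a prime,
$\mathbb F=\mathbb F_{p^p}$, and $\varphi$ the Frobenius automorphism of
$\mathbb F$. Let $\Sigma\neq1$ be a group of elements of norm $1$ over
$\mathbb F_p$. Put
\[ X=\{z\mapsto a\varphi^j(z)+b\mid a\in\Sigma,\ j\in\mathbb F_p,\
b\in\mathbb F\}, \hskip 4mm
A=\{z\mapsto\varphi^{\Tr b}(z)+b\mid b\in\mathbb F\}, \]
and let $B$ be the stabilizer of $0$. The trace is additive and
$\varphi$-invariant, so $A$ is a regular subgroup. An element $a\in\mathbb F_p$
has norm $a^p=a$, thus $\Sigma\cap\mathbb F_p=1$. So $\Sigma$ generates the
field $\mathbb F$, and $X$ is primitive. The normal closure of $A$ therefore
contains the translations. It then contains $\varphi$, and also
$[\Sigma,\varphi]=\Sigma^{p-1}=\Sigma$.

By Corollary \ref{co:quasi} and Theorem \ref{th:main}, $Q_{(X,A,B)}$ is a simple
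proper Bol loop of order $p^{p+1}|\Sigma|$. For $p=2,3$ we recover Nagy's loops
of orders $24$ and $1053$, now without a computer. In particular, Theorem
\ref{th:1053} is sharp. Closely related groups underlie N.~P.~Byott's simple
skew braces \cite{Byott}.

\medskip\noindent\textbf{Example III:} Here $X$ has a nontrivial center. We let
the primes act on one another in a cycle, an idea known from constructions of
simple braces. Theorem \ref{th:orders} is a counterpart of a result of
F.~Ced\'o, E.~Jespers and J.~Okni\'nski \cite{CJO} on the orders of such braces.

Let $p_1,\ldots,p_m$ be distinct primes, $m\geq2$, with indices read modulo $m$.
Choose integers $1\leq t_i\leq f_i$ such that $p_{i+1}\mid p_i^{f_i}-1$. Let
$\mathbb K_i$ be the field of order $p_i^{f_i}$ and $C_i$ an additive subgroup
of order $p_i^{t_i}$. Fix a surjective additive map
$\tau_i:\mathbb K_i\to C_i$ and a nontrivial homomorphism
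$\chi_i:C_{i+1}\to\mathbb K_i^*$. Let $E_i$ be the group on
$\mathbb K_i^2\times\mathbb K_i^2\times C_i$ with the product
\[ (u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+\tau_i(u\cdot v')), \]
and let $U_i,V_i,Z_i$ be its three coordinate subgroups. A matrix
$g\in GL_2(\mathbb K_i)$ acts on $E_i$ as the automorphism
$(u,v,z)\mapsto(gu,(g^{-1})^{\top}v,z)$. Let $c=(c_1,\ldots,c_m)\in
C=\prod C_i$ act on $E_i$ through the matrix
\[ \chi_i(c_{i+1})\begin{pmatrix}1&c_i\\0&1\end{pmatrix}. \]
Write $E,U,V,Z$ for the direct products of the $E_i,U_i,V_i,Z_i$, and
$\zeta:C\to Z$ for the natural isomorphism. The group $C$ centralizes $Z$,
normalizes $U$ and $V$, and acts faithfully on the Abelian group $E/Z$. Define
\[ X=E\rtimes C, \hskip 5mm A=UC, \hskip 5mm B=V\{\zeta(c)c\mid c\in C\}. \]
Then $A$ and $B$ are subgroups with $A\cap B=1$ and $|A||B|=|X|$. We claim that
$Z(X)=Z$ and that $(X,A,B)$ is irreducible.

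The commutators of $(u,v,z)\in E_i\setminus Z_i$ with the elements of $E_i$ are
$(0,0,\tau_i(u\cdot v'-u'\cdot v))$, and they fill $Z_i$. If
$x\in X\setminus E$, then some commutator of $x$ with an element of $E$ lies in
$E\setminus Z$. It follows that $Z(X)=Z$, and that each normal subgroup not
contained in $Z$ contains some $Z_i$.

Let $F\neq1$ be a factorized normal subgroup. As $A\cap Z=B\cap Z=1$, it is not
contained in $Z$, so $Z_i\leq F$ for some $i$. For $c\in C_i$, the factorization
$\zeta(c)=c^{-1}\cdot\zeta(c)c\in AB$ shows that $c\in F$. Thus $C_i\leq F$. Any
$c\in C_i$ with $\chi_{i-1}(c)\neq1$ acts on $E_{i-1}/Z_{i-1}$ without
nontrivial fixed points. Hence $F\cap E_{i-1}$ covers $E_{i-1}/Z_{i-1}$, and
taking commutators gives $E_{i-1}\leq F$. In particular $Z_{i-1}\leq F$. Going
around the cycle, we obtain $F=X$, as claimed.

By Theorem \ref{th:main}(i), $Q_{(X,A,B)}/Z$ is a simple proper Bol loop of
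order $\prod p_i^{4f_i+t_i}$. Its left multiplication group is a section of
$X\times X$, so it is solvable.

\begin{theorem} \label{th:orders}
Let $n=p_1^{e_1}\cdots p_m^{e_m}$ with $m\geq2$ distinct primes and all
$e_i\geq1$. Let $k_i$ be the multiplicative order of $p_i$ modulo $p_{i+1}$,
where $p_{m+1}=p_1$.
\begin{enumerate}[(i)]
\item If $e_i>16k_i$ for all $i$, then there is a simple proper Bol loop of
order $n$ with solvable left multiplication group.
\item If $m=2$, $n$ is odd, and a simple Bol loop of order $n$ exists, then
$e_i\geq k_i/2$ for $i=1,2$.
\end{enumerate}
\end{theorem}
\proof (i) Write $e_i=4k_ij_i+t_i$ with $1\leq t_i\leq4k_i$. Then $j_i\geq4$, so
$f_i=k_ij_i$ satisfies $t_i\leq f_i$ and $p_{i+1}\mid p_i^{f_i}-1$. Example III
gives the required loop.

(ii) The loop is nonassociative by the Odd Order Theorem. Proposition
\ref{pr:chief} with $q=p_{i+1}$ gives $p_i^{2k}\equiv1\pmod{p_{i+1}}$ for some
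$1\leq k\leq e_i$. Hence $k_i\leq2e_i$. \qed

\end{document}
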